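# A SHORT PROOF OF THE GENUS INVARIANCE OF POWER SERIES $K$-THEORY RINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Yau proved that the $K$-theory filtered ring of a simply-connected space of finite type with even, torsion free homology is constant on the adic genus whenever it is a finitely generated power series ring. We prove this by counting generators modulo each prime and making one substitution of variables. No classification theory for the genus or for towers of rings is needed. A similar argument proves Yau's theorem on the cohomology rings of Postnikov conjugates.

## 1. INTRODUCTION AND STATEMENT OF RESULTS

This note concerns rings that cannot distinguish spaces with the same completions, or with the same Postnikov approximations. We begin with the definitions. For a nilpotent space $X$ of finite type, write $\widehat X=\prod_p X_p^\wedge$ for the product of its $p$-completions and $X_0$ for its rationalization. A nilpotent space $Y$ of finite type is in the *adic genus* of $X$ if $\widehat Y\simeq\widehat X$ and $Y_0\simeq X_0$. Two spaces are *Postnikov conjugates* if their $n$th Postnikov approximations are homotopy equivalent for every $n$.

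The adic genus can be large: Rector [9] showed that it is uncountable for $BS^3$. Work of Notbohm and Smith detects classifying spaces of simply-connected compact Lie groups within their genus by $K$-theory with its $\lambda$-operations (see [12, §1]). The main theorem of Yau's paper [12] shows that, for many spaces, the underlying filtered ring detects nothing.

**Theorem 1.1** (Yau [12, Thm. 1.1]). *Suppose that $X$ is simply-connected and of finite type, that $H_*(X;\mathbf Z)$ is torsion free and vanishes in odd degrees, and that the filtered ring $K(X)$ is a power series ring over $\mathbf Z$ in finitely many variables. Then $K(Y)\cong K(X)$ as filtered rings for every $Y$ in the adic genus of $X$.*

The proof in [12], also outlined in [13, §2], has three stages. It compares the quotients $K(X)/K_j(X)$ and $K(Y)/K_j(Y)$ by adapting Wilkerson's description of the genus [11] to rings. It adapts Wilkerson's $\varprojlim^1$ classification of Postnikov conjugates [10] to filtered rings. Finally, it shows that the resulting non-abelian $\varprojlim^1$ is trivial by lifting automorphisms.

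Our proof uses none of these stages. Counting modulo primes shows that the indecomposables of $H^*(Y;\mathbf Z)$ have a basis in the same degrees as the variables of $K(X)$. We lift this basis to $K(Y)$ and substitute it for the variables. The resulting map is onto on associated graded rings, and so is an isomorphism by a comparison of ranks. The genus hypothesis enters only through the mod $p$ cohomology rings, and the equivalence $Y_0\simeq X_0$ is never used.

The algebraic idea is not new. Baker and Richter [3, Prop. 2.4] and Andersen and Grodal [1, Lemma 3.2] recognize polynomial rings over $\mathbf Z$ by lifting a basis of the indecomposables, and either result could replace our Lemma 3.2. Both assume that the ring is additively free, and both obtain algebraic independence by passing to $\mathbf Q$. We get freeness and independence from the mod $p$ count alone. Deducing injectivity from surjectivity is a standard device, used also in [1, Lemma 2.6] and [12]. Our contribution is to show that these elementary ideas suffice for all of Theorem 1.1.

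Constructing a surjection and then comparing sizes also removes the $\varprojlim^1$ theory from Yau's result on Postnikov conjugates. He states it for principal ideal domains and spaces of finite type [12, Thm. 1.4].

**Theorem 1.2.** *Let $\Lambda$ be a commutative Noetherian ring, and let $X$ be a connected space such that $H^*(X;\Lambda)$ is a finitely generated $\Lambda$-algebra. Then $H^*(Y;\Lambda)\cong H^*(X;\Lambda)$ as graded algebras for every Postnikov conjugate $Y$ of $X$.*

Section 2 fixes notation and recalls two standard facts. Theorems 1.1 and 1.2 are proved in §3 and §4, independently of each other and of the results of [12].

## 2. PRELIMINARIES

Spaces are CW complexes, and cohomology is integral unless coefficients are shown. For an abelian group or ring $M$, we write $M/p$ for $M/pM$.

The ring $K(Z)$ is filtered by the ideals
$$K_j(Z)=\ker\bigl(K(Z)\to K(Z_{j-1})\bigr),$$
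where $Z_{j-1}$ is the $(j-1)$-skeleton. They satisfy $K_iK_j\subseteq K_{i+j}$, and $\operatorname{gr}K(Z)=\bigoplus_jK_j(Z)/K_{j+1}(Z)$ is the associated graded ring.

As in [12, §3], the power series hypothesis means that
$$K(X)=\mathbf Z[[c_1,\dots,c_n]],$$
where $c_i$ has a degree $d_i>0$ and $K_j(X)$ is generated by the monomials of degree at least $j$. Thus, if $A$ is the graded polynomial ring $\mathbf Z[c_1,\dots,c_n]$, then
$$(2.1)\qquad K(X)/K_j(X)=A/A^{\ge j},\qquad \operatorname{gr}K(X)=A.$$

We need two facts from topology.

**Fact 2.1** ([5, Ch. VI], [8, Chs. 10–11]). *If $Z$ is nilpotent, then $Z\to\widehat Z$ induces an isomorphism on mod $p$ cohomology for every prime $p$.*

Indeed, $Z_p^\wedge$ has the mod $p$ cohomology of $Z$. The product of the other factors is nilpotent with uniquely $p$-divisible homotopy groups, and so is mod $p$ acyclic.

**Fact 2.2.** *If $Z$ has finite type and $H^{\mathrm{odd}}(Z)=0$, then $\operatorname{gr}K(Z)\cong H^*(Z)$ as graded rings, and $K(Z)=\varprojlim K(Z)/K_j(Z)$.*

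Indeed, the multiplicative Atiyah–Hirzebruch spectral sequence [2, §2] lies in even total degrees, so all its differentials vanish. It therefore converges strongly [4, Thm. 7.1 and §12], which gives both assertions.

## 3. PROOF OF THEOREM 1.1

Let $X$ and $Y$ be as in the theorem, and let $A=\mathbf Z[c_1,\dots,c_n]$ be as in §2. We use two lemmas.

**Lemma 3.1.** *The odd integral cohomology of $X$ and of $Y$ vanishes, and $H^*(X)/p\cong H^*(Y)/p$ as graded rings for every prime $p$.*

**Lemma 3.2.** *Let $B$ be a commutative, nonnegatively graded ring with $B^0=\mathbf Z$ and each $B^j$ a finitely generated abelian group. If $A/p\cong B/p$ as graded rings for every prime $p$, then $A\cong B$ as graded rings.*

We first deduce the theorem.

*Proof of Theorem 1.1.* By Lemma 3.1, Fact 2.2 applies to both spaces. Hence $A\cong H^*(X)$ by (2.1), and $\operatorname{gr}K(Y)\cong H^*(Y)$. The two lemmas now give an isomorphism of graded rings
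$$\theta\colon A\to\operatorname{gr}K(Y).$$

Choose $u_i\in K_{d_i}(Y)$ representing $\theta(c_i)$. The substitution $c_i\mapsto u_i$ is a ring map $A\to K(Y)$ that sends $A^{\ge j}$ into $K_j(Y)$. By (2.1), it induces compatible ring maps
$$\varphi_j\colon K(X)/K_j(X)\to K(Y)/K_j(Y).$$
On successive quotients of the filtrations these maps are given by $\theta$. So each $\varphi_j$ is bijective, by the five lemma and induction on $j$. Both $K$-theory rings are complete by Fact 2.2. Therefore $\varprojlim\varphi_j$ is a ring isomorphism $K(X)\to K(Y)$ that carries $K_j(X)$ onto $K_j(Y)$ for every $j$. □

It remains to prove the lemmas.

*Proof of Lemma 3.1.* Fact 2.1 gives ring isomorphisms $H^*(X;\mathbf F_p)\cong H^*(Y;\mathbf F_p)$. These rings vanish in odd degrees, because $H_*(X)$ is torsion free and even. For $Z=X$ or $Y$, consider the exact sequence
$$0\to H^j(Z)/p\to H^j(Z;\mathbf F_p)\to H^{j+1}(Z).$$
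For odd $j$, it shows that the finitely generated group $H^j(Z)$ vanishes modulo every prime, and hence is zero. For even $j$, the last term is therefore zero. So reduction is a ring isomorphism $H^*(Z)/p\cong H^*(Z;\mathbf F_p)$, and the lemma follows. □

*Proof of Lemma 3.2.* The structure theorem for abelian groups gives the following:

> A finitely generated abelian group $M$ with $\dim_{\mathbf F_p}M/p=r$ for every prime $p$ is free of rank $r$.

Applied to $B^j$, this shows that $B^j$ is free of the same rank as $A^j$.

Next let $QB=B^{>0}/(B^{>0})^2$ be the group of indecomposables. We have
$$(QB)/p=Q(B/p)\cong Q(A/p),$$
and the last group has the basis $c_1,\dots,c_n$. Applying the same observation in each degree, we find that $QB$ is free on elements of degrees $d_1,\dots,d_n$. Lift them to homogeneous elements $y_1,\dots,y_n\in B$. By induction on degree, the $y_i$ generate the ring $B$.

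Thus $c_i\mapsto y_i$ defines a surjection $A\to B$. In each degree it is a surjection between free abelian groups of the same finite rank, so it is bijective. □

This completes the proof of Theorem 1.1.

**Remark 3.3.** The power series hypothesis cannot be dropped. The lattices $E_8\oplus E_8$ and $D_{16}^+$ are isomorphic over $\mathbf Q$ and over every $\mathbf Z_p$, but not over $\mathbf Z$ [6]. Realize each as the cup product form of a wedge of sixteen 2-spheres with one 4-cell attached. The two complexes have the same adic genus but non-isomorphic cohomology rings. By Fact 2.2, their $K$-theory filtered rings differ as well. In particular, additive finite generation, which is the reason invoked in the proof of [12, Lemma 3.2], does not by itself make $K/K_j$ a genus invariant. In our proof, it is the polynomial structure that does so, through Lemma 3.2.

## 4. PROOF OF THEOREM 1.2

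In this section put $A=H^*(X;\Lambda)$ and $B=H^*(Y;\Lambda)$. The $m$th Postnikov approximation of a space has the same cohomology as the space through degree $m$ (see [7, Ch. 4]). Hence, for each $m$, there is an isomorphism of truncated graded algebras
$$\sigma_m\colon A/A^{>m}\to B/B^{>m}.$$
No compatibility among the $\sigma_m$ is needed.

*Proof of Theorem 1.2.* Write $A=F/J$, where $F$ is the free graded-commutative $\Lambda$-algebra on finitely many generators $x_i$ of positive degree. The ring $F$ is Noetherian, since it is a finite module over the central subalgebra generated by the $x_i^2$. So $J$ is generated by finitely many homogeneous relations. Let $N$ bound the degrees of these relations and of the $x_i$.

The elements $\sigma_N(x_i)$ satisfy the relations in $B$, because the relations have degree at most $N$. They therefore define a map of graded algebras $\theta\colon A\to B$ that agrees with $\sigma_N$ through degree $N$.

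For $m>N$, every element of $A^m$ is a sum of products of elements of lower degree. The isomorphism $\sigma_m$ shows that the same holds for $B^m$. Hence $\theta$ is surjective, by induction on degree.

Finally, $\sigma_m^{-1}\theta$ is a surjective endomorphism of the Noetherian $\Lambda$-module $A^m$, so it is injective. Thus $\theta$ is an isomorphism. □
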